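\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pow}[1]{^{\langle #1\rangle}}

\title{Irreducibility of the Dirichlet polynomials of alternating chief factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Dirichlet polynomial of the alternating group of degree $m$ is irreducible for every $m\geq 5$. For a long range of degrees, this was known only under the Riemann Hypothesis. We also show that irreducibility holds over the complex numbers, and for every chief factor of a finite group that is a power of a non-abelian alternating group.
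\end{abstract}

\section{Introduction}

A basic question about a finite group $G$ is how often randomly chosen elements generate it. Hall \cite{hall} showed that the probability that $t$ elements do so is the value at $s=t$ of the Dirichlet polynomial
\[
P_G(s)=\sum_{H\leq G}\frac{\mu(H,G)}{|G:H|^{s}},
\]
where $\mu$ is the M\"obius function of the subgroup lattice. Its inverse is the probabilistic zeta function of Boston \cite{boston} and Mann \cite{mann}.

The polynomial $P_G$ has two natural factorizations. The first comes from the group. For a normal subgroup $N$ of $G$, one has $P_G=P_{G/N}\,P_{G,N}$, where $P_{G,N}$ is the part of the above sum over the subgroups with $HN=G$. Hence each chief factor of $G$ contributes a factor of $P_G$, see Gasch\"utz \cite{gaschutz}, Brown \cite{brown}, and Detomi and Lucchini \cite{DL}. The second comes from the ring of Dirichlet polynomials, which has unique factorization.

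Damian, Lucchini and Morini \cite{DLM} began to compare the two. They observed that $G$ is simple modulo its Frattini subgroup if $P_G$ is irreducible, and asked for which simple groups the converse holds. They proved irreducibility for the alternating groups of prime degree, and reducibility for $\mathrm{PSL}_2(p)$ when $p=2^t-1$ with $t\equiv 3 \pmod 4$. Patassini \cite{patlie} showed that there are no other reducible examples of Lie type. In \cite{patalt}, he proved that $P_{\Alt(m)}$ is irreducible if
\begin{equation}\label{range}
5\leq m\leq 4.2\cdot 10^{16}\qquad\text{or}\qquad m\geq \big(e^{e^{15}}+2\big)^3,
\end{equation}
and obtained the remaining degrees assuming the Riemann Hypothesis. For degrees satisfying (\ref{range}), he also treated monolithic groups, and deduced that $P_G$ determines the non-Frattini chief factors among the groups whose non-abelian composition factors are alternating.

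The purpose of this paper is to settle the alternating case unconditionally. We show that if $N\cong\Alt(m)^n$ is a minimal normal subgroup of a finite group $G$, with any $m\geq5$ and $n\geq1$, then $P_{G,N}$ is irreducible, even over $\mathbb C$. In particular, the question of \cite{DLM} is now answered for all the infinite families of simple groups.

As in \cite{DLM,patlie,patalt}, we regard $P_{G,N}$ as a polynomial with one variable for each prime, set a variable equal to zero, and compare degrees. This leads to the partial sums of an explicit sum over set partitions. The new step is a descent showing that these partial sums are pairwise coprime, with one small exception. It starts from the largest prime that occurs in a common factor. It uses Faulkner's refinement of the Sylvester--Schur theorem, and needs no information on primes in short intervals.

Section \ref{prel} contains the reduction to almost simple groups and a criterion for irreducibility. The partial sums are studied in Section \ref{partial}. The main theorem and its consequences are proved in Section \ref{main}.

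\section{Dirichlet polynomials and chief factors}\label{prel}

In this section, we fix the notation and collect the general results that we need. Nothing here is specific to alternating groups.

\subsection{The ring of Dirichlet polynomials}
For a positive integer $d$, put $[d]=d^{1-s}$, and write $x_p=[p]$ when $p$ is a prime. Then $[d]=\prod_p x_p^{v_p(d)}$, and the Dirichlet polynomials with complex coefficients form the polynomial ring $\mathcal D=\mathbb C[x_2,x_3,x_5,\dots]$. Irreducibility always refers to this ring. A Dirichlet polynomial with integer coefficients and constant term $1$ that is irreducible in $\mathcal D$ is also irreducible over $\mathbb Z$.

We call $d$ an \emph{index} of $F\in\mathcal D$ if the coefficient of $[d]$ in $F$ is non-zero. We say that $F$ is \emph{free of $x_p$} if no index of $F$ is divisible by $p$. Every divisor of a non-zero polynomial free of $x_p$ is again free of $x_p$. For a set $\pi$ of primes, $F^{(\pi)}$ is obtained from $F$ by setting $x_p=0$ for all $p\in\pi$. For $n\geq1$, the polynomial $F\pow n(s)=F(ns-n+1)$ is obtained by replacing every $x_p$ with $x_p^n$. These operations are commuting ring homomorphisms.

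\begin{lemma}\label{eis}
Let $A,B\in\mathcal D$ be non-zero, coprime and free of $x_\ell$. Suppose that $A$ or $B$ has an irreducible factor $u$ of multiplicity one which is not a scalar multiple of a variable. Then $(A+x_\ell^eB)\pow n$ is irreducible for all $e,n\geq1$.
\end{lemma}

\begin{proof}
Only finitely many variables are involved. Raising all coordinates to the $n$-th power is a finite surjective map of affine space, so $F\mapsto F\pow n$ preserves coprimality. This map is \'etale over the torus, and no variable divides $u\pow n$, so $u\pow n$ is squarefree. Hence an irreducible factor of $u\pow n$ divides one of $A\pow n$, $B\pow n$ exactly once and does not divide the other. Regard $A\pow n+x_\ell^{en}B\pow n$ as a polynomial in $x_\ell$. It is primitive, and Eisenstein's criterion applies to it or to its reversal.
\end{proof}

\subsection{Reduction to almost simple groups}
From now on, $G$ is a finite group and $N=S_1\times\dots\times S_n$ is a minimal normal subgroup of $G$, where each $S_i$ is isomorphic to a non-abelian simple group $S$. Let $X$ be the group of automorphisms of $S_1$ induced by $N_G(S_1)$. It is almost simple, and we identify its socle with $S$. Put
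\[
F=P_{G,N}=\sum_{HN=G}\frac{\mu(H,G)}{|G:H|^s},\qquad Q=P_{X,S}.
\]
We refer to the subgroups in these sums as \emph{supplements}. Both polynomials have constant term $1$. Every index of $F$ divides $|S|^n$, so
\begin{equation}\label{degree}
\deg_{x_p}F\leq n\,v_p(|S|)\qquad\text{for every prime } p.
\end{equation}
Recall from \cite{hall} that $\mu(H,X)=0$ unless $H$ is an intersection of maximal subgroups. A conjugacy class of maximal supplements of index $d$ in $X$ contributes $-[d]$ to $Q$.

The next lemma is a form of a theorem of Jim\'enez-Seral \cite[Theorem 5]{seral}. We include a proof because we need the exponent $\lceil n/2\rceil$ in one case.

\begin{lemma}\label{reduction}
Every index of $F-Q\pow n$ is divisible by $|S|^{\lceil n/2\rceil}$. In particular, $F^{(\pi)}=(Q^{(\pi)})\pow n$ whenever $\pi$ contains a prime divisor of $|S|$.
\end{lemma}

\begin{proof}
Let $t$ be large and fix $g_1,\dots,g_t$ generating $G$ modulo $N$. Choose $y\in N^t$ uniformly at random and put $H_y=\langle y_1g_1,\dots,y_tg_t\rangle$. A supplement $H$ contains $H_y$ with probability $|G:H|^{-t}$. By M\"obius inversion,
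\begin{equation}\label{prob}
\mathrm{Prob}(H_y=H)=|G:H|^{-t}P_{H,H\cap N}(t).
\end{equation}
Call a supplement $H$ \emph{full} if $N_H(S_1)$ induces all of $X$ on $S_1$. We compute the probability that $H_y$ is full.

Consider the connected graph on $\{1,\dots,n\}$ with an edge $(j,i)$ from $j$ to $j'$ whenever $S_j^{g_i}=S_{j'}$. To this edge attach the isomorphism $S_j\to S_{j'}$ given by conjugation with $y_ig_i$. It depends only on the $j$-th coordinate of $y_i$. Thus the $nt$ isomorphisms are independent, and each is uniformly distributed in a fixed class modulo inner automorphisms.

Fix a spanning tree. By Schreier's lemma, the group induced on $S_1$ by $N_{H_y}(S_1)$ is generated by $nt-n+1$ automorphisms, one for each edge outside the tree. Each is a composite along a closed path that uses this edge once and otherwise stays in the tree. Conditionally on the tree edges, these automorphisms are therefore independent and uniformly distributed in fixed cosets of $S$, and these cosets generate $X/S$. By (\ref{prob}) applied to $X$, the subgroup $H_y$ is full with probability $Q(nt-n+1)$. Hence
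\[
Q\pow n-F=\sum_{H\neq G\text{ full}}|G:H|^{-s}P_{H,H\cap N},
\]
since the two sides agree at all large integers.

Let $H\neq G$ be full. The projection of $H\cap N$ to $S_1$ is normalized by $X$, and $H$ permutes the $S_i$ transitively. So $H\cap N$ is trivial or is a proper subdirect product. In the second case, it is a product of diagonal subgroups over blocks of a common size $b\geq2$. Thus $|G:H|$ is $|S|^n$ or $|S|^{n-n/b}$, and the result follows.
\end{proof}

\subsection{A criterion for irreducibility}
Part (i) of the following lemma is essentially \cite[Lemma 12]{patlie}.

\begin{lemma}\label{criterion}
Let $q$ be a prime divisor of $|S|$ such that $(Q^{(q)})\pow n$ is irreducible. Let $\pi$ be a non-empty set of prime divisors of $|S|$ such that $\deg_{x_\ell}Q^{(q)}=v_\ell(|S|)$ for all $\ell\in\pi$. Then $F$ is irreducible if one of the following holds.
\begin{enumerate}
\item[\rm (i)] The polynomial $Q^{(\pi)}$ is free of $x_q$.
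\item[\rm (ii)] We have $v_q(|S|)=1$, and there is a prime divisor $r$ of $|S|$ such that $x_q$ occurs in $Q^{(r)}$ but not in $Q^{(\pi\cup\{r\})}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=fg$, where $f$ and $g$ have constant term $1$. By Lemma \ref{reduction}, $F^{(q)}$ is irreducible, so we may assume that $g^{(q)}=1$ and $f^{(q)}=F^{(q)}$. For $\ell\in\pi$, the degree of $f$ in $x_\ell$ then attains the bound (\ref{degree}), so $g$ is free of $x_\ell$. Hence $g$ divides $F^{(\pi)}$. It suffices to show that $g$ is free of $x_q$, for then $g=g^{(q)}=1$. In case (i), this is immediate.

In case (ii), $g^{(r)}$ divides $F^{(\pi\cup\{r\})}$, so it is free of $x_q$. Therefore $g^{(r)}=g^{(q,r)}=1$. Now $f^{(r)}=F^{(r)}$ has degree $n$ in $x_q$, and (\ref{degree}) shows that $g$ is free of $x_q$.
\end{proof}

\section{Partial sums over set partitions}\label{partial}

In this section, we compute $Q^{(q)}$ for an alternating socle and a large prime $q$, and we prove that the resulting polynomials are irreducible. We fix an integer $m\geq5$.

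\subsection{Subgroups containing a long cycle}
Write $(m)_i=m(m-1)\cdots(m-i+1)$. For $0\leq j<m/2$, define
\[
T_j=\sum_{i=0}^{j}[(m)_i]\,c_i,\qquad
c_i=\sum_{\lambda}\frac{(-1)^{b}}{[\lambda_1!\cdots\lambda_b!]},
\]
where $\lambda=(\lambda_1,\dots,\lambda_b)$ runs over the sequences of positive integers with sum $i$. The first values are
\[
c_0=1,\qquad c_1=-1,\qquad c_2=1-\frac1{x_2},\qquad c_3=-1+\frac2{x_2}-\frac1{x_2x_3}.
\]
Each term of $[(m)_i]c_i$ has the form $\pm[d]$ with $d$ a multiple of $\binom mi$. So $T_j$ lies in $\mathcal D$ and has constant term $1$. In particular, no variable divides it.

Call a prime $q$ \emph{good} if $m/2<q\leq m-2$ and every transitive subgroup of $\Sym(m)$ containing a $q$-cycle contains $\Alt(m)$. Such a transitive subgroup is primitive, because $q>m/2$. By Jordan's theorem \cite[Theorem 13.9]{wielandt}, a primitive group containing a $q$-cycle with $q\leq m-3$ contains $\Alt(m)$. So all primes in $(m/2,m-3]$ are good. The list of primitive groups of small degree \cite[Appendix B]{DM} shows that $m-2$ is also good for $m=5,7,13,15$.

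Formulas of the following kind are also the starting point of \cite{patalt}.

\begin{lemma}\label{young}
Let $X$ be $\Alt(m)$ or $\Sym(m)$ and let $q$ be good. Then $Q^{(q)}=T_{m-q}$.
\end{lemma}

\begin{proof}
A supplement $H$ has index prime to $q$ exactly when it contains a $q$-cycle. In that case, $H=X$ if and only if $H$ is transitive. For a set partition $\sigma$ of $\{1,\dots,m\}$ with a block of size at least $q$, let $X_\sigma$ be the subgroup of $X$ stabilizing each block. It is a supplement, and its orbits are the blocks of $\sigma$.

Put $\nu(X_\sigma)=(-1)^bb!$ if $\sigma$ has $b+1$ blocks, and put $\nu=0$ on all other subgroups. This is the M\"obius function from $\sigma$ to the top of the partition lattice. Hence, for $H$ as above, $\sum_{K\geq H}\nu(K)$ is $1$ if $H$ is transitive and $0$ otherwise. It follows that $\mu(H,X)=\nu(H)$.

Suppose that the large block has size $m-i$, where $i\leq m-q$. The factor $b!$ counts the orderings of the other blocks. The number of ordered choices of these blocks with sizes $\lambda_1,\dots,\lambda_b$ is $d=(m)_i/(\lambda_1!\cdots\lambda_b!)$, which is also $|X:X_\sigma|$. So $\lambda$ contributes $(-1)^bd\cdot d^{-s}=(-1)^b[d]$.
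\end{proof}

\begin{lemma}\label{shape}
Let $0\leq j<m/2$.
\begin{enumerate}
\item[\rm (i)] We have $T_i\neq T_j$ for all $i<j$.
\item[\rm (ii)] Let $\ell>j$ be a prime. If $\ell\nmid(m)_j$, then $T_j$ is free of $x_\ell$. Otherwise $\ell$ divides $m-a$ for a unique $a$ with $0\leq a<j$. In that case, $T_a$ is free of $x_\ell$, and for $a<i\leq j$ every term of $[(m)_i]c_i$ has degree $v_\ell(m-a)$ in $x_\ell$. In particular, $T_j^{(\ell)}=T_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The largest index of $T_j$ is $(m)_j$, which gives (i). For (ii), note that $\ell$ divides none of the factorials in $c_0,\dots,c_j$, and at most one of $j$ consecutive integers.
\end{proof}

\subsection{Large prime divisors of consecutive integers}
We consider the following condition on $m$.
\begin{center}
$(\mathrm L_j)$\quad At least two of $m,m-1,\dots,m-j+1$ have a prime divisor greater than $j$.
\end{center}
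We derive it from a theorem of Faulkner.

\begin{theorem}[Faulkner \cite{faulkner}]\label{faulk}
Let $b\geq1$ and let $p$ be the least prime with $p\geq2b$. If $t\geq p$, then $\binom tb$ has a prime divisor which is at least $p$, except for $\binom92$ and $\binom{10}3$.
\end{theorem}

\begin{lemma}\label{two}
Let $q\geq11$ be a prime with $m/2<q<m$. Then $(\mathrm L_j)$ holds for $4\leq j\leq m-q$.
\end{lemma}

\begin{proof}
The $j$ integers in question are greater than $q$, and $j+1\leq q$. Split them into two runs of consecutive integers, of lengths $\lfloor j/2\rfloor$ and $\lceil j/2\rceil$. Exactly one of the integers is a multiple of $j$. So if $j$ is odd, we can place the shorter run at an end where it contains no multiple of $j$.

Consider one of the runs, with length $b$ and largest member $t$. Then $4\leq 2b\leq q<t$ and $t>11$. By Theorem \ref{faulk}, some member of the run has a prime divisor $\ell\geq2b$, and $\ell>2b$ because $2b$ is not a prime. This gives $\ell>j$, except possibly for the shorter run when $j$ is odd. There it gives $\ell\geq j$, and $\ell\neq j$ by our choice.
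\end{proof}

\subsection{Common factors}
We first deal with the three shortest non-constant sums.

\begin{lemma}\label{first}
Let $m\geq7$. Then $T_1,T_2,T_3$ are pairwise coprime, except that $T_1$ and $T_2$ have the common irreducible factor $1-x_2$, and no other, when $m$ is a power of $2$.
\end{lemma}

\begin{proof}
Let $g$ be an irreducible common factor of two of them. It is not a variable.

If $g$ divides $T_1$ and $T_2$, then it divides $x_2c_2=x_2-1$. This divides $T_1=1-[m]$ exactly when $m$ is a power of $2$.

If $g$ divides $T_2$ and $T_3$, then up to a scalar it is the irreducible polynomial $x_2x_3c_3=x_3(2-x_2)-1$. This vanishes at the point where $x_3=1/2$ and all other variables are $0$. But
\[
T_2=1-[m]-[m(m-1)/2]+[m(m-1)]
\]
is at least $1/2$ at that point, since at most one of $m$ and $m(m-1)/2$ is a power of $3$.

Finally, let $g$ divide $T_1$ and $T_3$. Write $m=b^e$, where $b$ is not a proper power. Then we may take $g=1-\zeta[b]$ with $\zeta^e=1$. Also $g$ divides
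\[
D=x_2x_3\big(c_2+[m-2]c_3\big)=x_3\big(x_2-1+[m-2](2-x_2)\big)-[m-2].
\]
If $3\nmid m-2$, then $D$ is linear in $x_3$ with coprime coefficients. So it is irreducible, and it is not a scalar multiple of $g$ because it has five terms. If $3\mid m-2$, then $g$ is free of $x_3$, so it divides the leading coefficient of $D$ in $x_3$. This coefficient is a monomial times $2-x_2$, which is a contradiction.
\end{proof}

The following descent is the key step of the paper.

\begin{prop}\label{coprime}
Let $m\geq7$ and $k<m/2$, and suppose that $(\mathrm L_j)$ holds for $4\leq j\leq k$. Then $T_0,T_1,\dots,T_k$ are pairwise coprime, except for the pair $T_1,T_2$ when $m$ is a power of $2$.
\end{prop}

\begin{proof}
Let $g$ be irreducible and put $J=\{j\leq k : g\text{ divides }T_j\}$. Suppose that $J$ has at least two elements, and let $u<v$ be the two smallest. Then $u\geq1$ and $g$ is not a variable. Let $\rho$ be the largest prime such that $x_\rho$ occurs in $g$.

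We claim that $\rho\leq v$. Suppose that $\rho>v$ and apply Lemma \ref{shape}. If $\rho\nmid(m)_u$, then $T_u$ is free of $x_\rho$. If $\rho\mid(m)_u$, then $T_v-T_u$ is a power of $x_\rho$ times a non-zero polynomial free of $x_\rho$. In both cases, $g$ divides a non-zero polynomial free of $x_\rho$. This contradiction proves the claim.

Suppose next that $v\geq4$. By $(\mathrm L_v)$, there are distinct $a,a'\in\{0,\dots,v-1\}$ and primes $\ell,\ell'>v$ dividing $m-a$ and $m-a'$, respectively. By the claim, $g$ is free of $x_\ell$ and $x_{\ell'}$. Hence $g$ divides both $T_v^{(\ell)}=T_a$ and $T_v^{(\ell')}=T_{a'}$. This is impossible, since $u$ is the only element of $J$ below $v$.

Thus $v\leq3$. By Lemma \ref{first}, $m$ is a power of $2$, we may take $g=1-x_2$, and $J\cap\{1,2,3\}=\{1,2\}$. It remains to show that $T_j$ does not vanish on $x_2=1$ when $4\leq j\leq k$. Here $m\geq16$.

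Setting $x_2=1$ replaces each index with its odd part. The odd part of $\binom m3$ is $d=(m-1)(m-2)/6$. The other terms of $T_3$ give the odd parts $1$, $m-1$ and $3d$, all different from $d$. For $4\leq i\leq j$, the $2$-part of $\binom mi$ is at most $m$. So the terms of $[(m)_i]c_i$ give odd parts which are at least
\[
\frac1m\binom m4=\frac{m-3}4\,d>d.
\]
Hence $[d]$ has coefficient $-1$ after the substitution, as required.
\end{proof}

\subsection{Irreducibility of the partial sums}

\begin{prop}\label{irr}
Let $m\geq7$ and $2\leq k<m/2$. Suppose that $(\mathrm L_j)$ holds for $j=k$ and for $4\leq j\leq k$. Then $T_k\pow n$ is irreducible for all $n\geq1$.
\end{prop}

\begin{proof}
By $(\mathrm L_k)$, there are $0\leq a'<a<k$ and primes $\ell,\ell'>k$ dividing $m-a$ and $m-a'$, respectively. By Lemma \ref{shape},
\[
T_k=T_a+x_\ell^{e}B,\qquad T_a=T_{a'}+x_{\ell'}^{e'}B',
\]
where $e,e'\geq1$, the polynomials $T_a,B$ are non-zero and free of $x_\ell$, and $T_{a'},B'$ are non-zero and free of $x_{\ell'}$. As a polynomial in $x_{\ell'}$, the sum $T_a$ has distinct non-zero roots. So it has an irreducible factor of multiplicity one which is not a variable.

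If $m$ is a power of $2$, then $(\mathrm L_2)$ fails and so $k\neq2$. Therefore Proposition \ref{coprime} shows that $T_a$ is coprime to $T_k$, and hence to $B$. Now apply Lemma \ref{eis}.
\end{proof}

We also need four pairs $(m,k)$ for which $(\mathrm L_k)$ fails.

\begin{lemma}\label{four}
The polynomial $T_k\pow n$ is irreducible for all $n\geq1$ if $(m,k)$ is one of $(5,2)$, $(8,3)$, $(9,4)$ and $(12,5)$.
\end{lemma}

\begin{proof}
In each case we check the hypotheses of Lemma \ref{eis}. For $m=5$, we have $T_2=1-x_5(1+x_2-x_2^2)$. For $m=8$, we have $T_3=T_1+x_7B$, where $T_1$ is squarefree and is coprime to $B$ by Lemma \ref{first}.

For $m=9$, we have $T_4=T_2+x_7x_3C$, where
\[
T_2=1-x_3^2(1+x_2^2-x_2^3),\qquad
C=-x_2^2+(x_2^3+2x_2^2-x_2)x_3+(x_2^4-3x_2^3+x_2^2)x_3^2.
\]
Here $T_2$ is irreducible by Lemma \ref{eis}. It does not divide $C$, because $C$ is quadratic in $x_3$ with a non-zero linear term.

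For $m=12$, we have $T_5=T_1+x_{11}B$, where $T_1=1-x_2^2x_3$ is irreducible and free of $x_5$. If $T_1$ divided $B$, it would divide
\[
T_5^{(5)}=T_1+[132]-[66]-[792].
\]
Modulo $T_1$, this is $[11]-2[66]$, which is not zero.
\end{proof}

\section{Alternating chief factors}\label{main}

In this section, we take $S=\Alt(m)$ with $m\geq5$, and keep the notation of Section \ref{prel}. Unless $m=6$, the group $X$ is $\Alt(m)$ or $\Sym(m)$. We begin with the generic case, in which there are two good primes.

\begin{prop}\label{generic}
The polynomial $F$ is irreducible if $m=13$ or $m\geq15$.
\end{prop}

\begin{proof}
We first choose good primes $q<p$. By Ramanujan's form of Bertrand's postulate \cite{ramanujan}, the interval $(m/2,m]$ contains at least four primes when $m\geq29$. At most two of them exceed $m-3$, so two of them are good. For the other degrees, we take $(q,p)=(17,19)$ if $22\leq m\leq28$, $(q,p)=(11,13)$ if $15\leq m\leq21$, and $(q,p)=(7,11)$ if $m=13$.

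Put $k=m-q$, so that $k\geq4$. The condition $(\mathrm L_j)$ holds for $4\leq j\leq k$. This follows from Lemma \ref{two} if $m\geq15$, and from the primes $13$ and $11$ if $m=13$. By Lemma \ref{young} and Proposition \ref{irr}, $(Q^{(q)})\pow n=T_k\pow n$ is irreducible.

Since $q<p\leq m$, Lemma \ref{shape} shows that $T_k$ has degree $1=v_p(|S|)$ in $x_p$. On the other hand, every index of $Q^{(p)}=T_{m-p}$ divides $m(m-1)\cdots(p+1)$. This product is prime to $q$, because $q<p$ and $2q>m$. Hence Lemma \ref{criterion}(i) applies with $\pi=\{p\}$.
\end{proof}

For the nine remaining degrees, we use the lists of maximal subgroups in \cite{atlas} and, for $m=14$, the list of primitive groups in \cite[Appendix B]{DM}.

\begin{prop}\label{middle}
The polynomial $F$ is irreducible if $m\in\{7,8,9,11,12,14\}$.
\end{prop}

\begin{proof}
We apply Lemma \ref{criterion}(ii) with $\pi=\{\ell\}$ and the following data. The last column lists the indices prime to $\ell$ of the maximal supplements in $\Alt(m)$ and $\Sym(m)$.
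\[
\begin{array}{c|ccc|lr|l}
m&q&\ell&r&M&d&\\ \hline
7&5&7&3&\Sym(3)\times\Sym(4)&35&15,\ 120\\
8&5&7&3&\Sym(4)\wr\Sym(2)&35&8,\ 15,\ 120\\
9&5&7&3&\Sym(3)\wr\Sym(3)&280&9,\ 36,\ 120\\
11&7&11&5&\Sym(5)\times\Sym(6)&462&2520,\ 9!\\
12&7&11&5&\Sym(6)\wr\Sym(2)&462&12,\ 2520,\ 9!\\
14&11&13&2&\Sym(4)\times\Sym(10)&1001&14,\ 11!
\end{array}
\]
In each row, $q$ is good and $Q^{(q)}=T_{m-q}$ has degree $1=v_\ell(|S|)$ in $x_\ell$. Moreover $T_{m-q}\pow n$ is irreducible. For $m=8,9,12$, this is Lemma \ref{four}. For $m=7,11,14$, it follows from Proposition \ref{irr}, where $(\mathrm L_{m-q})$ is witnessed by $m$ and $m-1$.

All entries of the last column are divisible by $r$, except for the indices $8$ and $12$ of the point stabilizers. Two distinct point stabilizers meet in a subgroup of index divisible by $\ell$. Hence $Q^{(r,\ell)}$ is $1$, $1-[8]$ or $1-[12]$, and so it is free of $x_q$.

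Finally, $X\cap M$ is a maximal supplement whose index $d$ is divisible by $q$ and prime to $r$. The only maximal supplements of index properly dividing $d$ have index $7$, $11$, $66$ and $91$, for $m=7$, $11$, $12$ and $14$, respectively. They have no subgroups of index $5$, $42$, $7$ and $11$, respectively. So every supplement of index $d$ is maximal, and the coefficient of $[d]$ in $Q$ is negative. Thus $x_q$ occurs in $Q^{(r)}$.
\end{proof}

\begin{prop}\label{small}
The polynomial $F$ is irreducible if $m\in\{5,6,10\}$.
\end{prop}

\begin{proof}
For $m=5$, we have $Q^{(3)}=T_2$, which has degree $2$ in $x_2$ and degree $1$ in $x_5$. Also $Q^{(2,5)}=1$. By Lemma \ref{four}, Lemma \ref{criterion}(i) applies with $q=3$ and $\pi=\{2,5\}$.

Next, let $X$ be $\Alt(m)$ or $\Sym(m)$ with $m=6$ or $10$. A Sylow $2$-subgroup $U$ of $X$ is self-normalizing. So every subgroup of odd index is a self-normalizing supplement, and is conjugate to exactly one overgroup of $U$. Hence
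\[
Q^{(2)}=\sum_{H\geq U}\mu(H,X)\big[|X:H|\big].
\]
In both degrees, $U$ lies in exactly two maximal subgroups. For $m=6$, both have index $15$, and their intersection has index $45$. For $m=10$, they have indices $45$ and $945$, and their intersection has index $4725$. Therefore
\[
Q^{(2)}=
\begin{cases}
1-x_5\,x_3(2-x_3)&\text{if } m=6,\\
(1-x_3^2x_5)-x_7\,x_3^3x_5(1-x_5)&\text{if } m=10.
\end{cases}
\]
By Lemma \ref{eis}, $(Q^{(2)})\pow n$ is irreducible. The maximal supplements have indices $6,10,15$ for $m=6$, and $10,45,120,126,210,945,2520$ for $m=10$. So $Q^{(\pi)}=1$ for $\pi=\{3,5\}$ and $\pi=\{5,7\}$, respectively. Lemma \ref{criterion}(i) applies with $q=2$.

We are left with $m=6$ and $X$ one of $\mathrm{PGL}_2(9)$, $M_{10}$ and $\mathrm{P\Gamma L}_2(9)$. Each of these groups has three classes of maximal supplements, of indices $10$, $36$ and $45$. Give the monomial $[d]$ the weight
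\[
w(d)=2v_2(d)+v_3(d)-2v_5(d).
\]
For non-zero $f\in\mathcal D$, let $\mathrm{in}(f)$ be the sum of its terms of least weight, so that $\mathrm{in}(fg)=\mathrm{in}(f)\,\mathrm{in}(g)$.

Every index $d>1$ of $Q$ divides $360$ and is a multiple of $10$, $36$ or $45$. Hence $w(d)>0$, except that $w(10)=w(45)=0$. By Lemma \ref{reduction}, every index of $F-Q\pow n$ is a multiple of $360^{\lceil n/2\rceil}$ and divides $360^n$. So its weight is at least $8\lceil n/2\rceil-2n>0$. It follows that
\[
\mathrm{in}(F)=(1-[10]-[45])\pow n=\big(1-x_5(x_2+x_3^2)\big)\pow n,
\]
which is irreducible by Lemma \ref{eis}.

If $F=fg$, we may therefore assume that $\mathrm{in}(g)$ is constant. Then $f$ has degree at least $2n$ in $x_3$ and at least $n$ in $x_5$. By (\ref{degree}), $g$ is free of $x_3$ and $x_5$. So $g$ divides $F^{(3,5)}=1$.
\end{proof}

Propositions \ref{generic}, \ref{middle} and \ref{small} cover all degrees $m\geq 5$. Together they prove our main theorem.

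\begin{theorem}\label{maintheorem}
Let $G$ be a finite group with a minimal normal subgroup $N\cong\Alt(m)^n$, where $m\geq5$ and $n\geq1$. Then $P_{G,N}(s)$ is irreducible in the ring of Dirichlet polynomials over $\mathbb C$, and hence also over $\mathbb Z$. In particular, $P_{\Alt(m)}(s)$ is irreducible for every $m\geq5$.
\end{theorem}

As a consequence, the restriction (\ref{range}) can also be removed from \cite[Theorem 3]{patalt}. The deduction follows the one given there.

\begin{coro}
Let $G$ be a finite group whose non-abelian composition factors are alternating.
\begin{enumerate}
\item[\rm (i)] Up to scalars, the irreducible factors of $P_G$ that involve at least two variables are the polynomials of the non-abelian factors in a chief series of $G$, counted with multiplicity.
\item[\rm (ii)] If $H$ is another such group and $P_G=P_H$, then $G$ and $H$ have the same non-Frattini chief factors.
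\end{enumerate}
\end{coro}

\begin{proof}
The polynomial of an abelian chief factor has only prime power indices, for a single prime. The polynomial $F$ of a non-abelian chief factor involves at least two variables. So (i) follows from Theorem \ref{maintheorem}.

By \cite{patab}, the polynomial $P_G$ determines the non-Frattini abelian chief factors of any finite group. For (ii), it is therefore enough to recover $m$ and $n$ from $F$. The largest prime $\ell$ occurring in $F$ is the largest prime not exceeding $m$, and the above proofs show that $\deg_{x_\ell}F=n$.

The least index $d>1$ of $Q$ is the least index of a proper supplement. It equals $m$, except that it is $10$ in the last case of Proposition \ref{small}. Since $|S|>d^2$, Lemma \ref{reduction} shows that $d^n$ is the least index of $F$ greater than $1$. So $F$ determines $d$. Finally, the exceptional case is distinguished from $m=10$ by the absence of $x_7$.
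\end{proof}

\begin{rem}
Since $P_{\Sym(m)}=(1-2^{-s})P_{\Sym(m),\Alt(m)}$, the polynomial of a symmetric group of degree at least $5$ has exactly two irreducible factors.
\end{rem}

\begin{rem}
The examples $\mathrm{PSL}_2(p)$ of \cite{DLM} show that Theorem \ref{maintheorem} does not extend to all non-abelian chief factors. We do not know a complete list of the exceptions when $S$ is not alternating and $X$ and $n$ are arbitrary.
\end{rem}

\end{document}
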